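\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{\bf An irredundant presentation for the\\ alternating central extension of the\\ $q$-Onsager algebra, including roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-Onsager algebra $O_q$ has an alternating central extension $\cO_q$. For $q$ not a root of unity, Terwilliger found a short presentation of $\cO_q$, called compact. Its relations make sense whenever $q^4\ne1$, and we give a presentation of $\cO_q$ in this full range. It consists of the compact presentation together with one commutation relation for each $n\geq 3$ such that $[n]_q=0$. We show that none of its relations can be omitted. In particular the compact presentation is valid if and only if $q$ is not a root of unity. We also extend Terwilliger's tensor product factorizations of $\cO_q$ to this range, and we find the kernel of the natural map $O_q\to\cO_q$. At a root of unity this kernel is not finitely generated.
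\end{abstract}

\section{Introduction}

This paper is about the $q$-Onsager algebra $O_q$ \cite{bas,qSerre}. It has generators $W_0,W_1$, subject to the $q$-Dolan/Grady relations
\begin{align}
[W_0,[W_0,[W_0,W_1]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[W_1,W_0],\label{DG1}\\
[W_1,[W_1,[W_1,W_0]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[W_0,W_1].\label{DG2}
\end{align}
Here $[X,Y]=XY-YX$ and $[X,Y]_q=qXY-q^{-1}YX$. The algebra $O_q$ occurs in the theory of tridiagonal pairs \cite{qSerre}, in boundary integrable systems \cite{bas}, and among the quantum symmetric pairs \cite{kolb}. Root vectors for $O_q$ were constructed by Baseilhac and Kolb \cite{BK}, and a Drinfeld type presentation by Lu and Wang \cite{LW}.
\medskip

\noindent The alternating central extension $\cO_q$ is due to Baseilhac and Koizumi \cite{BK05}. Its presentation by Baseilhac and Shigechi \cite{BS} has four infinite families of generators; see Definition \ref{def:O}. Terwilliger obtained a PBW basis for $\cO_q$, and showed that $\cO_q$ is the tensor product of $O_q$ and a polynomial algebra \cite{pbw}. From this he derived the compact presentation of $\cO_q$ \cite[Theorem~1.1]{compact} and two further tensor product factorizations \cite[Theorem~1.2]{compact}. Subsequent work includes the generating function identities of \cite{ace}, the PBW bases and centralizers of Zhu \cite{zhu}, and the FRT presentation of Baseilhac and Gainutdinov \cite{BG}. In \cite{pbw,compact,ace,zhu,BG} the standing assumption is that $q$ is not a root of unity.
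\medskip

\noindent We remove this assumption. For the rest of this section, $\F$ is a field and $q\in\F$ is nonzero with $q^4\neq1$. The last condition is needed in order to write down the compact presentation. We write $[n]_q=(q^n-q^{-n})/(q-q^{-1})$. Here is our first main result.

\begin{theorem}\label{thm:1}
The algebra $\cO_q$ is presented by the generators $\W_0$, $\W_1$, $\{\tG_k\}_{k\geq1}$ and the following relations:
\begin{enumerate}
\item[\rm(i)] $[\W_0,[\W_0,[\W_0,\W_1]_q]_{q^{-1}}]=(q^2-q^{-2})^2[\W_1,\W_0]$;
\item[\rm(ii)] $[\W_1,[\W_1,[\W_1,\W_0]_q]_{q^{-1}}]=(q^2-q^{-2})^2[\W_0,\W_1]$;
\item[\rm(iii)] $[\W_0,\tG_1]=[\W_0,[\W_0,\W_1]_q]$;
\item[\rm(iv)] $[\tG_1,\W_1]=[[\W_0,\W_1]_q,\W_1]$;
\item[\rm(v)] $[\tG_{k+1},\W_0]=(q^2-q^{-2})^{-2}\,[\W_0,[\W_0,[\W_1,\tG_k]_q]_q]$ for $k\geq1$;
\item[\rm(vi)] $[\W_1,\tG_{k+1}]=(q^2-q^{-2})^{-2}\,[[[\tG_k,\W_0]_q,\W_1]_q,\W_1]$ for $k\geq1$;
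\item[\rm(vii)] $[\tG_k,\tG_\ell]=0$ for $1\leq k<\ell$;
\item[\rm(viii)] $[[\W_0,\W_1]_q,\tG_{n-1}]=0$ for each $n\geq3$ such that $[n]_q=0$.
\end{enumerate}
Moreover, no relation in this list is a consequence of the others.
\end{theorem}

\noindent The relations (i)--(vii) form the compact presentation. If $q$ is not a root of unity then (viii) is empty, and we recover \cite[Theorem~1.1]{compact} along with the additional fact that the presentation is irredundant. If $q^2$ has finite order $N$, then (viii) consists of the relations with $n=N,2N,3N,\ldots$

\begin{corollary}\label{cor:1}
The relations {\rm(i)--(vii)} present $\cO_q$ if and only if $q$ is not a root of unity. At a root of unity, one cannot obtain a presentation of $\cO_q$ by adding finitely many relations to {\rm(i)--(vii)}.
\end{corollary}

\noindent Our second main result extends \cite[Theorem~1.2]{compact}. We write $\langle\W_0,\W_1\rangle$ and $\tG$ for the subalgebras of $\cO_q$ generated by $\W_0,\W_1$ and by $\{\tG_k\}_{k\geq1}$, respectively.

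\begin{theorem}\label{thm:2}
The following hold.
\begin{enumerate}
\item[\rm(i)] The homomorphism $\iota:O_q\to\langle\W_0,\W_1\rangle$ with $W_0\mapsto\W_0$, $W_1\mapsto\W_1$ is an isomorphism if and only if $q$ is not a root of unity. At a root of unity, its kernel is not finitely generated as an ideal.
\item[\rm(ii)] The algebra $\tG$ is a polynomial algebra in $\{\tG_k\}_{k\geq1}$.
\item[\rm(iii)] Multiplication gives a linear bijection $\langle\W_0,\W_1\rangle\otimes\tG\to\cO_q$.
\item[\rm(iv)] Multiplication gives a linear bijection $\tG\otimes\langle\W_0,\W_1\rangle\to\cO_q$.
\end{enumerate}
\end{theorem}

\noindent Explicit generators for the kernel of $\iota$ are given in Proposition \ref{prop:ker}. We prove the presentation and the factorizations over commutative base rings; see Theorem \ref{thm:nat} and Corollary \ref{cor:fac}.
\medskip

\noindent The argument in \cite{compact} rests on the embedding of $O_q$ in $\cO_q$, so by Theorem \ref{thm:2}(i) it is not available at roots of unity. We work instead with root vectors, and keep track of every scalar that gets inverted. We quote two results: the PBW theorem of \cite{pbw} over the field of rational functions, and Bergman's diamond lemma \cite{berg}.

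Several ideas come from earlier work. The real root vectors are those of \cite{BK}. For $q$ not a root of unity, the relations in Proposition \ref{prop:rels} are variants of relations in \cite{BK,LW,ace}. The induction in Section \ref{sec:theta}, in which a commutator of imaginary root vectors is evaluated in two ways, is patterned after Damiani \cite{dam}. Encoding products of root vectors by Laurent polynomials is a familiar device from the theory of shuffle algebras \cite{enr}. The extensions in Section \ref{sec:ext} are modelled on the central extensions of current Lie algebras by differentials modulo exact forms \cite{KL}. In prime characteristic these obstruct the Serre presentation of an affine Lie algebra; compare \cite{billig}.
\medskip

\noindent Here is an outline. Section 2 fixes notation. Sections 3, 4 concern the root vectors of $O_q$. In Section 5 we recall $\cO_q$. In Section 6 we study the algebra $\cO^\vee_q$ defined by (i)--(viii), and in Section 7 we identify it with $\cO_q$. In Section 8 we build the extensions that detect the relations (viii). The main results are proved in Section 9, and Section 10 lists some open problems.

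\section{Preliminaries}

Let $\N=\{0,1,2,\ldots\}$. In Sections 2--7, $R$ is a commutative ring with an element $q$ such that $q$ and $q^2-q^{-2}$ are units. Algebras are associative, unital, and over $R$. The scalars $q\pm q^{-1}$ are units, and so are
\[
\kappa=(q-q^{-1})(q^2-q^{-2}),\qquad \rho=-(q^2-q^{-2})^2.
\]
Left and right multiplications commute, so $[X,[X,Y]_q]=[X,[X,Y]]_q$. We use this and similar identities without comment.
\medskip

\noindent Let $L=R[z,z^{-1}]$, and let $\Lambda$ be the algebra of symmetric Laurent polynomials in $z_1,z_2$. Put
\[
p=z_1+z_2,\qquad e=z_1z_2,\qquad \epsilon=1-e^{-1},
\]
so that $\Lambda=R[p,e,e^{-1}]$. Let $\Lambda_k$ consist of the elements of $\Lambda$ with degree at most $k$ in $p$. For $f\in\Lambda$, let $\bar f\in R[p]$ be the result of setting $e=1$. If $f\in\Lambda_k$ then $f-\bar f\in\epsilon\Lambda_k$.

For a unit $a\in R$ we define some power series in an indeterminate $u$:
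\begin{gather*}
c_a=az+a^{-1}z^{-1},\qquad D_a=1-uc_a,\qquad \psi_a=D_{1/a}/D_a=\sum_{k\in\N}\psi_{a,k}u^k,\\
\Delta_a=D_a(z_1)D_a(z_2),\qquad \Psi_a=\psi_a(z_1)\psi_a(z_2).
\end{gather*}
Note that $\psi_{a,k}$ is a linear combination of the $z^m$ with $|m|\leq k$. By direct calculation,
\begin{align}
\psi_a&=1+(a-a^{-1})u(z-z^{-1})/D_a,\label{psi}\\
\Delta_a&=1-up(a+a^{-1}e^{-1})+u^2(a^2e+a^{-2}e^{-1}+p^2e^{-1}-2),\label{Delta}\\
\Psi_a&=1+\epsilon P_a,\qquad P_a=\frac{(a-a^{-1})pu-(a^2-a^{-2})(e+1)u^2}{\Delta_a}.\label{Psi}
\end{align}
Write $P_a=\sum_{k\geq1}P_{a,k}u^k$.

\begin{lemma}\label{lem:P}
The following hold.
\begin{enumerate}
\item[\rm(i)] The coefficients of $u^k$ in $1/\Delta_a$ and $P_a$ lie in $\Lambda_k$.
\item[\rm(ii)] The coefficient of $p^k$ in $\bar P_{a,k}$ is $a^k-a^{-k}$.
\item[\rm(iii)] $P_{a,1}=(a-a^{-1})p$ and $\epsilon P_{a,2}=(a^2-a^{-2})\beta-(1-a^{-2})(\epsilon p)^2$, where $\beta=\epsilon p^2-e+e^{-1}$.
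\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i), (iii) are read off from \eqref{Delta}, \eqref{Psi}. The terms of $\bar P_a$ that have equal degree in $p$ and $u$ add up to
\[
\frac{(a-a^{-1})pu}{(1-apu)(1-a^{-1}pu)}=\sum_{k\geq1}(a^k-a^{-k})p^ku^k,
\]
and this gives (ii).
\end{proof}

\section{The $q$-Onsager algebra $O_q$}\label{sec:ons}

The algebra $O_q$ is defined over $R$ by generators $W_0,W_1$ and the relations \eqref{DG1}, \eqref{DG2}. We will need its root vectors in several other algebras, so we start with any algebra $\cA$ and elements $x,y\in\cA$. Put $\theta=[x,y]_q$.

\begin{definition}\label{def:b}\rm
(See \cite{BK}.) Define $\{b_n\}_{n\in\Z}$ in $\cA$ by
\[
b_0=x,\qquad b_{-1}=y,\qquad [b_n,\theta]=\kappa(b_{n+1}-b_{n-1})\quad(n\in\Z).
\]
\end{definition}

\noindent In the notation of \cite[Section~11]{compact}, $b_n=B_{n\delta+\alpha_0}$ and $\theta=-qB_\delta$.

\begin{definition}\label{def:r}\rm
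Define linear maps $b,m_2,m_3$ from Laurent polynomials to $\cA$ by
\[
b(z^i)=b_i,\qquad m_2(z_1^iz_2^j)=b_ib_j,\qquad m_3(z_1^iz_2^jz_3^k)=b_ib_jb_k.
\]
Put $\eta_{ij}=qz_j^{-1}-q^{-1}z_i^{-1}$. Define $r:\Lambda\to\cA$ by $r(f)=m_2(\eta_{12}f)$, and let $J$ be the kernel of $r$. These maps are applied to power series in $u$ coefficientwise. Finally, put
\[
\Theta_0=q-q^{-1},\qquad \Theta_j=r(p^{j-1})\quad(j\geq1),\qquad \Theta=\sum_{j\in\N}\Theta_ju^j.
\]
\end{definition}

\noindent For example, $r(e^j)=[b_j,b_{j-1}]_q$ and $\Theta_1=r(1)=\theta$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[\rm(i)] $[\theta,b(f)]=-\kappa\,b((z-z^{-1})f)$ for $f\in L$, and $[\theta,r(f)]=-\kappa\,r(\epsilon pf)$ for $f\in\Lambda$.
\item[\rm(ii)] $\epsilon p\in J$ and $\epsilon pJ\subseteq J$.
\item[\rm(iii)] $x,y$ satisfy the $q$-Dolan/Grady relations if and only if $r(e)=\theta=r(e^{-1})$.
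\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first formula is Definition \ref{def:b}. The second follows by the Leibniz rule, since $z_1-z_1^{-1}+z_2-z_2^{-1}=\epsilon p$.

(ii) Apply (i) with $f=1$ and with $f\in J$.

(iii) For $x,y$ the left side of \eqref{DG1} is $\kappa[x,b_1-y]_{q^{-1}}=-\kappa(r(e)+[x,y]_{q^{-1}})$, and the right side is $\kappa[2]_q[y,x]$. Their difference is $\kappa(\theta-r(e))$. Consider the antiautomorphism of the free algebra on $x,y$ that swaps $x,y$. It fixes $\theta$, sends $b_n\mapsto b_{-1-n}$ and $r(e)\mapsto r(e^{-1})$, and carries \eqref{DG1} to \eqref{DG2} up to sign. The result follows.
\end{proof}

\noindent From here through Section \ref{sec:theta}, assume that $x,y$ satisfy the $q$-Dolan/Grady relations. Thus $\epsilon,\epsilon e\in J$.

\begin{definition}\label{def:type}\rm
Let $h=\sum_kh_ku^k\in\cA[[u]]$, with $h_0$ a unit of $R$. We say that $h$ has {\it type $a$ through order $k$} if
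\begin{equation}\label{type}
h\,b(f)\equiv b(\psi_af)\,h\pmod{u^{k+1}}
\end{equation}
for all $f\in L$. We say that $h$ has {\it type $a$} if this holds for every $k$.
\end{definition}

\noindent If \eqref{type} holds for all $f\in L$, then it holds for all $f\in L[[u]]$. So an equivalent condition is $h\,b(D_af)\equiv b(D_{1/a}f)\,h$ for all $f\in L$.

\begin{lemma}\label{lem:conj}
Assume that $h$ has type $a$ through order $k$. Then for $1\leq i\leq k$ we have $\epsilon P_{a,i}J\subseteq J$ and
\begin{equation}\label{conj}
[h_i,r(f)]=\sum_{l=1}^i r(\epsilon P_{a,l}f)\,h_{i-l}\qquad(f\in\Lambda).
\end{equation}
\end{lemma}
\begin{proof}
Using \eqref{type} twice we get $h\,r(f)\equiv r(\Psi_af)\,h$ modulo $u^{k+1}$, which gives \eqref{conj}. If $f\in J$ then $r(\Psi_af)\equiv0$, because $h$ is invertible.
\end{proof}

\begin{lemma}\label{lem:spread}
Assume that \eqref{type} holds for $f=1$ and $f=z^{-1}$. Assume that some $\theta'\in\cA$ commutes with $h$ modulo $u^{k+1}$ and satisfies $[\theta',b_n]=[\theta,b_n]$ for $n\in\Z$. Then $h$ has type $a$ through order $k$.
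\end{lemma}
\begin{proof}
Take the commutator of $\theta'$ with each side of \eqref{type}. By Lemma \ref{lem:basic}(i), the $R$-module of those $f\in L$ that satisfy \eqref{type} is closed under multiplication by $z-z^{-1}$. It contains $1$ and $z^{-1}$, so it equals $L$.
\end{proof}

\begin{definition}\rm
For $k\in\N$, let $C_k$ denote the condition $\epsilon\Lambda_k\subseteq J$. Equivalently, $r(f)=r(\bar f)$ for all $f\in\Lambda_k$.
\end{definition}

\noindent In particular, $C_0$ says that $[b_j,b_{j-1}]_q=\theta$ for all $j\in\Z$.

\begin{lemma}\label{lem:C0}
Assume that some $h$ has type $a$ through order $2$, and that $a^2-a^{-2}$ is a unit. Then $C_0$ holds.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:P}(iii), \ref{lem:basic}(ii), \ref{lem:conj} we have $\beta J\subseteq J$. We show by induction on $M\geq1$ that $\epsilon e^j\in J$ for $1-M\leq j\leq M$. This is known for $M=1$. Assume it for $M$, and let $1-M\leq j\leq M$. Since $\epsilon e^i=e^i-e^{i-1}$, we have $e^j-1\in J$. Hence $(\epsilon p)^2e^j=(\epsilon p)^2(e^j-1)+(\epsilon p)^2\in J$, and so
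\[
\epsilon e^{j+1}-\epsilon e^{j-1}=(\epsilon p)^2e^j-\beta\epsilon e^j\in J.
\]
The cases $j=M$ and $j=1-M$ give $\epsilon e^{M+1}\in J$ and $\epsilon e^{-M}\in J$.
\end{proof}

\section{The elements $\{\Theta_j\}_{j\geq1}$}\label{sec:theta}

In this section we find the obstruction to passing from $C_{k-1}$ to $C_k$, and we show that it is annihilated by $[k+1]_q$.

\begin{lemma}\label{lem:cubic}
For $f\in L$ the equation
\begin{equation}\label{Thb}
[\Theta_j,b(f)]=\Theta_{j-1}\,b(c_{q^{-2}}f)-b(c_{q^2}f)\,\Theta_{j-1}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $j=1$;
\item[\rm(ii)] $j\geq2$ and $C_{j-1}$ holds;
\item[\rm(iii)] $j=2$ and $f\in\{1,z^{-1}\}$.
\end{enumerate}
Consequently, for $k\geq1$ the condition $C_{k-1}$ implies that $\Theta$ has type $q^{-2}$ through order $k$.
\end{lemma}
\begin{proof}
Case (i) is Lemma \ref{lem:basic}(i). Let $j\geq2$ and $f=z^n$. Put
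\[
F=(z_1+z_2+z_3-z_1z_2z_3)^{j-2}(z_1z_2z_3)^{n+1}.
\]
We evaluate $\Xi=m_3(\eta_{12}\eta_{13}\eta_{23}F)$ in two ways.

First write $z=z_3$, and let $p,e$ refer to $z_1,z_2$. Then
\[
\eta_{13}\eta_{23}F=(q^2z^{-2}-pe^{-1}z^{-1}+q^{-2}e^{-1})(p+z-ez)^{j-2}(ez)^{n+1}=\sum_if_iz^i
\]
with $f_i\in\Lambda_{j-1}$, and $\Xi=\sum_ir(f_i)b_i$. At $e=1$ the displayed expression becomes $(c_{q^{-2}}-p)p^{j-2}z^n$. In case (ii) we have $r(f_i)=r(\bar f_i)$, so
\[
\Xi=\Theta_{j-1}\,b(c_{q^{-2}}f)-\Theta_j\,b(f).
\]
Next write $z=z_1$, and let $p,e$ refer to $z_2,z_3$. Then
\[
\eta_{12}\eta_{13}F=(q^2e^{-1}-pe^{-1}z^{-1}+q^{-2}z^{-2})(p+z-ez)^{j-2}(ez)^{n+1},
\]
which at $e=1$ becomes $(c_{q^2}-p)p^{j-2}z^n$. In the same way
\[
\Xi=b(c_{q^2}f)\,\Theta_{j-1}-b(f)\,\Theta_j.
\]
This proves \eqref{Thb} in case (ii). In case (iii), the coefficients that occur in both evaluations are multiples of $1,e,e^{-1},p,pe^{-1}$. For these, setting $e=1$ does not change the value of $r$, by Lemma \ref{lem:basic}(ii),(iii). So the same calculation applies.

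The last assertion holds because \eqref{Thb} is the coefficient of $u^j$ in the equation $\Theta\,b(D_{q^{-2}}f)=b(D_{q^2}f)\,\Theta$.
\end{proof}

\begin{proposition}\label{prop:d}
Let $k\geq1$ and assume $C_{k-1}$. Put $d_k=r(\epsilon p^k)=\kappa^{-1}[\Theta_k,\Theta_1]$. Then:
\begin{enumerate}
\item[\rm(i)] $C_k$ holds if and only if $d_k=0$;
\item[\rm(ii)] if $i,j\geq1$ with $i+j=k+1$, and $h$ has type $a$ through order $i$, then
\[
[h_i,\Theta_j]=(a^i-a^{-i})h_0\,d_k;
\]
\item[\rm(iii)] $[k+1]_q\,d_k=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f\in\Lambda_k$, and let $\nu$ be the coefficient of $p^k$ in $\bar f$. Write $f=\nu p^k+\epsilon pf'+f''$ with $f',f''\in\Lambda_{k-1}$. By $C_{k-1}$ and Lemma \ref{lem:basic}(ii),
\begin{equation}\label{top}
r(\epsilon f)=\nu d_k.
\end{equation}
This gives (i). For (ii), use \eqref{conj} with $f=p^{j-1}$. By Lemma \ref{lem:P}(i) and $C_{k-1}$ the terms with $l<i$ vanish. The term with $l=i$ is found from \eqref{top} and Lemma \ref{lem:P}(ii).

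(iii) By Lemma \ref{lem:cubic} we may take $h=\Theta$ and $a=q^{-2}$ in (ii). Thus
\[
[\Theta_i,\Theta_j]=-(q-q^{-1})(q^{2i}-q^{-2i})\,d_k\qquad(i,j\geq1,\ i+j=k+1).
\]
If $k$ is odd, take $i=j$ to get $(q^{k+1}-q^{-k-1})d_k=0$. If $k$ is even, add the equations for $(i,j)=(k/2+1,k/2)$ and $(k/2,k/2+1)$ to get
\[
0=(q^{k+2}-q^{-k-2}+q^k-q^{-k})\,d_k=[2]_q(q^{k+1}-q^{-k-1})\,d_k.
\]
The result follows since $[2]_q$ and $q-q^{-1}$ are units.
\end{proof}

\section{The algebra $\cO_q$}

\begin{definition}\label{def:O}\rm
(See \cite{BK05}, \cite[Definition~3.1]{BS}.) The algebra $\cO_q$ has the {\it alternating} generators $\W_{-k}$, $\W_{k+1}$, $\G_{k+1}$, $\tG_{k+1}$ $(k\in\N)$. Its relations are, for $k,\ell\in\N$,
\begin{align}
&[\W_0,\W_{k+1}]=[\W_{-k},\W_1]=(\tG_{k+1}-\G_{k+1})/[2]_q,\label{O1}\\
&[\W_0,\G_{k+1}]_q=[\tG_{k+1},\W_0]_q=\rho(\W_{-k-1}-\W_{k+1}),\label{O2}\\
&[\G_{k+1},\W_1]_q=[\W_1,\tG_{k+1}]_q=\rho(\W_{k+2}-\W_{-k}),\label{O3}\\
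&[\W_{-k},\W_{-\ell}]=[\W_{k+1},\W_{\ell+1}]=[\G_{k+1},\G_{\ell+1}]=[\tG_{k+1},\tG_{\ell+1}]=0,\label{O4}
\end{align}
together with $[A_k,B_\ell]+[B_k,A_\ell]=0$ for any two distinct sequences $A,B$ among
$\{\W_{-k}\}_{k\in\N}$, $\{\W_{k+1}\}_{k\in\N}$, $\{\G_{k+1}\}_{k\in\N}$, $\{\tG_{k+1}\}_{k\in\N}$.
We put $\G_0=\tG_0=-(q-q^{-1})[2]_q^2$.
\end{definition}

\begin{proposition}\label{prop:pbw}
{\rm(See \cite[Theorem~6.1]{pbw}.)} Assume that $R$ is a field and $q$ is not a root of unity. Fix a linear order on the alternating generators such that $\G_{i+1}<\W_{-j}<\W_{k+1}<\tG_{\ell+1}$ for $i,j,k,\ell\in\N$. Then the nondecreasing products of these generators form a basis for $\cO_q$.
\end{proposition}

\noindent As in \cite{compact}, we call $\W_0$, $\W_1$, $\{\tG_k\}_{k\geq1}$ the {\it essential} generators. We give $\W_{-k},\W_{k+1}$ degree $2k+1$, and $\G_{k+1},\tG_{k+1}$ degree $2k+2$.

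\begin{lemma}\label{lem:gen}
An alternating generator of degree $d$ is a linear combination of products of essential generators, each of total degree at most $d$.
\end{lemma}
\begin{proof}
Solve the equations on the right in \eqref{O2}, \eqref{O3} for $\W_{-k-1}$, $\W_{k+2}$ and use induction on $k$. Then solve \eqref{O1} for $\G_{k+1}$.
\end{proof}

\noindent When discussing essential generators we abbreviate
\[
x=\W_0,\qquad y=\W_1,\qquad \theta=[x,y]_q,\qquad G=\sum_{k\in\N}\tG_kt^k.
\]
Since $(q-q^{-1})\tG_0=\rho$, the relations (iii)--(vi) of Theorem \ref{thm:1} are equivalent to
\begin{equation}\label{GF}
\rho[x,G]=t[x,[x,[y,G]_q]_q],\qquad \rho[G,y]=t[[[G,x]_q,y]_q,y].
\end{equation}
We will also use the following identity, which is valid in any algebra:
\begin{equation}\label{id}
[\theta,G]=[x,[y,G]_q]-[[G,x]_q,y].
\end{equation}

\begin{lemma}\label{lem:hold}
In $\cO_q$ the relations {\rm(i)--(vii)} of Theorem \ref{thm:1} hold, and $[\theta,\tG_k]=0$ for $k\geq1$.
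\end{lemma}
\begin{proof}
For (i)--(vii) we repeat the argument of \cite[Sections~4,~6]{compact}, in order to confirm that it works over $R$. Relation (vii) is part of \eqref{O4}. Put $X=\sum_k\W_{-k}t^k$, $Y=\sum_k\W_{k+1}t^k$, $G'=\sum_k\G_kt^k$. By \eqref{O1}--\eqref{O4} we have $[x,X]=[y,Y]=0$ and
\begin{gather*}
G-G'=[2]_qt[x,Y]=[2]_qt[X,y],\\
[x,G']_q=[G,x]_q=\rho(X-tY),\qquad [G',y]_q=[y,G]_q=\rho(Y-tX).
\end{gather*}
Eliminating $G'$ gives $[x,G]=t[x,[x,Y]]_q$ and $[G,y]=t[[X,y],y]_q$. We also have $\rho[x,Y]=[x,[y,G]_q]$ and $\rho[X,y]=[[G,x]_q,y]$. This yields \eqref{GF}, and by \eqref{id} it yields $[\theta,G]=0$.

Take the commutator of $x$ with $[\tG_1,x]_q=\rho(\W_{-1}-y)$ and use (iii). This gives $[[x,\theta],x]_q=-\rho[x,y]$, which is (i). Take the commutator of $y$ with $[y,\tG_1]_q=\rho(\W_2-x)$ and use (iv). This gives $[y,[y,\theta]]_q=\rho[x,y]$, which is (ii).
\end{proof}

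\section{The algebra $\cO_q^\vee$}

\begin{definition}\label{def:vee}\rm
The algebra $\cO^\vee_q$ has generators $\W_0$, $\W_1$, $\{\tG_k\}_{k\geq1}$. Its relations are (i)--(vii) of Theorem \ref{thm:1}, together with
\begin{equation}\label{new}
[[\W_0,\W_1]_q,\tG_{n-1}]=0
\end{equation}
for each $n\geq3$ such that $[n]_q$ is not a unit of $R$.
\end{definition}

\noindent By Lemmas \ref{lem:gen}, \ref{lem:hold} there is a surjective homomorphism $\natural:\cO^\vee_q\to\cO_q$ that sends each generator to the essential generator of the same name.

In this section we apply Sections \ref{sec:ons}, \ref{sec:theta} to $\cA=\cO^\vee_q$ with $x=\W_0$, $y=\W_1$. Put
\[
t=[2]_qu,\qquad g=G/\tG_0=\sum_{k\in\N}g_ku^k,\qquad\text{so that}\qquad g_k=[2]_q^k\,\tG_k/\tG_0.
\]
By (iii), (iv) the element $\tG_1-\theta$ commutes with $x,y$, and hence with every $b_n$. By (vii) the element $\tG_1$ commutes with $g$. So Lemma \ref{lem:spread} is available for $h=g$, with $\theta'=\tG_1$. Since $g_1=-\tG_1/(q^2-q^{-2})$, we have $[g_1,b(f)]=(q-q^{-1})\,b((z-z^{-1})f)$. Thus $g$ has type $q$ through order $1$.

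\begin{lemma}\label{lem:step}
Let $k\geq1$, and assume that $g$ has type $q$ through order $k$. Assume that $k=1$ or that $C_k$ holds. Then $g$ has type $q$ through order $k+1$.
\end{lemma}
\begin{proof}
Abbreviate $D=D_q$ and $D'=D_{1/q}$. Define
\[
X=b(1/D)\,g,\qquad Y=b(z^{-1}/D)\,g.
\]
(This choice is suggested by \cite[Section~11]{compact}.) Until the last step, congruences are modulo $u^{k+1}$. One checks that
\begin{gather*}
qD'-q^{-1}D=(q-q^{-1})(1-tz^{-1}),\qquad qD-q^{-1}D'=(q-q^{-1})(1-tz),\\
D(z_1)-D'(z_2)=-u(e-1)\eta_{12}.
\end{gather*}
Move $g$ to the right using \eqref{type}. The first two identities give
\begin{equation}\label{XY}
[G,x]_q\equiv\rho(X-tY),\qquad [y,G]_q\equiv\rho(Y-tX).
\end{equation}
The third identity and \eqref{Psi} give
\[
[x,X]\equiv-u\,r(\epsilon e/\Delta_q)\,g,\qquad [y,Y]\equiv-u\,r(\epsilon/\Delta_q)\,g,\qquad [g,\theta]\equiv r(\epsilon P_q)\,g.
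\]
These three expressions are congruent to $0$. Under $C_k$ this follows from Lemma \ref{lem:P}(i), and for $k=1$ it follows from $\epsilon e,\epsilon,\epsilon p\in J$. Now \eqref{id}, \eqref{XY} imply $[x,Y]\equiv[X,y]$. Therefore
\begin{align*}
\rho^{-1}[x,[x,[y,G]_q]_q]&\equiv[x,[x,Y]]_q\equiv[x,[X,y]]_q\equiv[X,\theta],\\
\rho^{-1}[[[G,x]_q,y]_q,y]&\equiv[[X,y],y]_q\equiv[[x,Y],y]_q\equiv[\theta,Y].
\end{align*}
By Lemma \ref{lem:basic}(i) and $[g,\theta]\equiv0$,
\[
[\theta,X]\equiv-\kappa\,b\bigl((z-z^{-1})/D\bigr)g,\qquad [\theta,Y]\equiv-\kappa\,b\bigl((z-z^{-1})z^{-1}/D\bigr)g.
\]
Substitute these results in \eqref{GF} and divide by $\tG_0$. The factor $t$ gains one order, so for $f\in\{1,z^{-1}\}$,
\[
[g,b(f)]\equiv(q-q^{-1})u\,b\bigl((z-z^{-1})f/D\bigr)g\pmod{u^{k+2}}.
\]
By \eqref{psi} the right side equals $b((\psi_q-1)f)g$. Now apply Lemma \ref{lem:spread}.
\end{proof}

\begin{proposition}\label{prop:rels}
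The following hold in $\cO^\vee_q$:
\begin{enumerate}
\item[\rm(i)] $r(f)=r(\bar f)$ for all $f\in\Lambda$;
\item[\rm(ii)] $\Theta$ has type $q^{-2}$ and $g$ has type $q$;
\item[\rm(iii)] the elements $\{\Theta_j\}_{j\geq1}$, $\{g_j\}_{j\geq1}$ all commute with each other.
\end{enumerate}
In particular \eqref{new} holds for every $n\geq3$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:step}, $g$ has type $q$ through order $2$. So $C_0$ holds by Lemma \ref{lem:C0}.

Let $k\geq1$, and assume that $C_{k-1}$ holds and $g$ has type $q$ through order $k$. By Proposition \ref{prop:d},
\[
[k+1]_q\,d_k=0,\qquad [g_k,\theta]=(q-q^{-1})[k]_q\,d_k.
\]
If $[k+1]_q$ is a unit then $d_k=0$. Otherwise $k\geq2$ and \eqref{new} is imposed for $n=k+1$, so $[k]_qd_k=0$. Since $[k+1]_q-q[k]_q=q^{-k}$, we again get $d_k=0$. Thus $C_k$ holds, and $g$ has type $q$ through order $k+1$ by Lemma \ref{lem:step}.

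By induction we obtain (i) and the assertion about $g$. The assertion about $\Theta$ follows from Lemma \ref{lem:cubic}. Part (iii) follows from (i), \eqref{conj}, and relation (vii).
\end{proof}

\section{How $\cO_q^\vee$ and $\cO_q$ are related}\label{sec:pbw}

We now turn Proposition \ref{prop:rels} into reduction rules. Consider the free algebra on the {\it letters} $b_n$ $(n\in\Z)$ and $\Theta_j,g_j$ $(j\geq1)$. The maps $b,r$ make sense there, and we keep the scalars $\Theta_0=q-q^{-1}$, $g_0=1$. Order the letters by
\[
\cdots<b_{-1}<b_0<b_1<\cdots<\Theta_1<\Theta_2<\cdots<g_1<g_2<\cdots
\]
A word is {\it ordered} if its letters are nondecreasing. Give $b_n$ degree $|2n+1|$, and give $\Theta_j,g_j$ degree $2j$. Let $\vartheta$ be the linear map on $R[p]$ that sends $p^{j-1}$ to the letter $\Theta_j$.

For integers $i>j$ put
\[
f_{ij}=e^i\quad\text{if }i=j+1,\qquad f_{ij}=z_1^iz_2^{j+1}+z_1^{j+1}z_2^i\quad\text{if }i>j+1.
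\]
These elements form a basis for $\Lambda$. We have
\[
r(f_{ij})=[b_i,b_j]_q\quad\text{or}\quad r(f_{ij})=[b_i,b_j]_q+[b_{j+1},b_{i-1}]_q
\]
in the two respective cases. From now on $(h,a)$ stands for $(\Theta,q^{-2})$ or $(g,q)$. The reduction rules are:
\begin{enumerate}
\item[(R1)] $b_ib_j\ \to\ b_ib_j-q^{-1}\bigl(r(f_{ij})-\vartheta(\bar f_{ij})\bigr)$ for $i>j$;
\item[(R2)] $h_kb_n\ \to\ \sum_{l=0}^kb(\psi_{a,l}z^n)\,h_{k-l}$ for $k\geq1$ and $n\in\Z$;
\item[(R3)] $vv'\ \to\ v'v$ for letters $v>v'$ among the $\Theta_j,g_j$.
\end{enumerate}
On the right in (R1) the word $b_ib_j$ cancels. The irreducible words are the ordered ones. By Proposition \ref{prop:rels}, the two sides of each rule are equal in $\cO^\vee_q$.

Attach three invariants to a word: its length; its pattern, obtained by writing $0$ for each letter $b_n$ and $1$ for each other letter; and the sum of $n^2$ over its letters $b_n$. Compare such triples lexicographically, with patterns of equal length also compared lexicographically. Write $w'\prec w$ if the triple of $w'$ is smaller than that of $w$, or if the triples agree and $w'$ is a lexicographically smaller rearrangement of $w$. This partial order is compatible with concatenation and has no infinite descending chain.

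\begin{lemma}\label{lem:red}
Each rule replaces a word $w$ by a linear combination of words $w'$ with $w'\prec w$ and $\deg w'\leq\deg w$.
\end{lemma}
\begin{proof}
This is clear for (R3). In (R2) the pattern or the length goes down, and the degree bound holds because $\psi_{a,l}$ involves only the $z^m$ with $|m|\leq l$. In (R1) the word $b_jb_i$ is a smaller rearrangement of $b_ib_j$. For $i>j+1$ the words $b_{i-1}b_{j+1}$, $b_{j+1}b_{i-1}$ have a smaller sum of squares, and their degree is no larger by the convexity of $n\mapsto|2n+1|$. Finally $\bar f_{ij}$ has degree $i-j-1$ in $p$, so $\vartheta(\bar f_{ij})$ involves letters of degree at most $2(i-j)\leq|2i+1|+|2j+1|$.
\end{proof}

\begin{theorem}\label{thm:nat}
Over any ring $R$ as in Section 2, the map $\natural:\cO^\vee_q\to\cO_q$ is an isomorphism, and the ordered words form an $R$-basis for $\cO^\vee_q$.
\end{theorem}
\begin{proof}
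Let $M_d$ be the set of ordered words of degree at most $d$. By Lemma \ref{lem:red}, in $\cO^\vee_q$ every word of degree at most $d$ lies in the span of $M_d$. Each generator of $\cO^\vee_q$ is a scalar multiple of a letter of the same degree, so the ordered words span $\cO^\vee_q$.

First let $q$ be an indeterminate and let $R$ be $R_0=\Z[q,q^{-1},(q^2-q^{-2})^{-1}]$. Let $K=\mathbb Q(q)$, and let $\pi$ be the composition
\[
\cO^\vee_q\xrightarrow{\ \natural\ }\cO_q\longrightarrow K\otimes_{R_0}\cO_q.
\]
The last algebra is $\cO_q$ over $K$. By Lemma \ref{lem:gen}, the $K$-span of $\pi(M_d)$ contains the basis vectors from Proposition \ref{prop:pbw} that have degree at most $d$. There are exactly $|M_d|$ of these, because in each positive degree there are two letters and two alternating generators. So $\pi$ maps the elements of $M_d$ to $K$-linearly independent vectors. It follows that the ordered words form an $R_0$-basis for $\cO^\vee_q$ and that $\pi$ is injective. Hence the surjection $\natural$ is bijective.

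Now let $R$ be arbitrary. By Proposition \ref{prop:rels}, the algebra $\cO^\vee_q$ is unchanged if we impose \eqref{new} for all $n\geq3$. Therefore $\cO^\vee_q$, $\cO_q$, $\natural$, and the ordered words are all obtained from their versions over $R_0$ by applying $R\otimes_{R_0}-$. The result follows.
\end{proof}

\noindent From now on we identify $\cO^\vee_q$ with $\cO_q$.

\begin{corollary}\label{cor:fac}
The ordered words in the $b_n,\Theta_j$ form an $R$-basis for $\langle\W_0,\W_1\rangle$. Parts {\rm(ii)--(iv)} of Theorem \ref{thm:2} hold over $R$.
\end{corollary}
\begin{proof}
The elements $b_n,\Theta_j$ lie in $\langle\W_0,\W_1\rangle$ and generate it. Reducing a word in these letters never produces a letter $g_j$. So the first assertion and parts (ii), (iii) follow from Theorem \ref{thm:nat}. By Definition \ref{def:vee}, there is an antiautomorphism of $\cO_q$ that swaps $\W_0,\W_1$ and fixes each $\tG_k$. It carries (iii) to (iv).
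\end{proof}

\section{Some extensions of $\cO_q$}\label{sec:ext}

For the rest of the paper, $R=\F$ is a field. In this section we construct algebras in which (i)--(vii) hold and (viii) fails.

Embed $\F[p]$ in $\F[\zeta,\zeta^{-1}]$ via $p=\zeta+\zeta^{-1}$, and put
\[
U_n=\frac{\zeta^n-\zeta^{-n}}{\zeta-\zeta^{-1}}\qquad(n\in\Z).
\]
We have $U_0=0$ and $U_{-n}=-U_n$. For $n\geq1$, $U_n$ is a monic polynomial in $p$ of degree $n-1$.

\begin{definition}\rm
A linear map $\mu:\F[p]\to\F$ is {\it admissible} if $\mu(U_n)=0$ whenever $[n]_q\neq0$.
\end{definition}

\noindent Fix an admissible $\mu$. Note that $\mu(1)=\mu(U_1)=0$.

\begin{lemma}\label{lem:alt}
The scalars $\omega_{ij}=\mu(\bar P_{q^{-2},i}\,p^{j-1})$ satisfy $\omega_{ii}=0$ and $\omega_{ij}=-\omega_{ji}$ for $i,j\geq1$.
\end{lemma}
\begin{proof}
Define $s\in u+u^2\F[[u]]$ by $u=s/(1+s^2)$. Put
\[
\phi(w)=\frac{u(w-w^{-1})}{1-u(w+w^{-1})}=\sum_{i\geq1}(w^i-w^{-i})s^i.
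\]
We have $\bar\Delta_a=D_a(\zeta)D_a(\zeta^{-1})$, and \eqref{Psi} gives $\bar P_a=\phi(a\zeta)-\phi(a^{-1}\zeta)$. Also $u/(1-up)=\phi(\zeta)/(\zeta-\zeta^{-1})$. Thus
\[
\bar P_a=\sum_{i\geq1}(a^i-a^{-i})(\zeta^i+\zeta^{-i})s^i,\qquad \sum_{j\geq1}p^{j-1}u^j=\sum_{j\geq1}U_js^j.
\]
Let $u',s'$ be a second copy of $u,s$, and write $\mu_n=\mu(U_n)$. Since $(\zeta^i+\zeta^{-i})U_j=U_{j+i}+U_{j-i}$,
\[
\sum_{i,j\geq1}\omega_{ij}u^iu'^j=\sum_{i,j\geq1}\Omega_{ij}s^is'^j,\qquad \Omega_{ij}=(q^{-2i}-q^{2i})(\mu_{j+i}+\mu_{j-i}).
\]
So $\omega=T^{\rm t}\Omega T$ for a triangular matrix $T$, and it suffices to prove the assertions for $\Omega$. If $\mu_n\neq0$ then $q^{2n}=1$. Hence $\Omega_{ii}=(q^{-2i}-q^{2i})\mu_{2i}=0$, and both terms vanish in
\[
\Omega_{ij}+\Omega_{ji}=(q^{-2i}-q^{2i}+q^{-2j}-q^{2j})\mu_{j+i}+(q^{-2i}-q^{2i}-q^{-2j}+q^{2j})\mu_{j-i}.\qedhere
\]
\end{proof}

\noindent We have $\Lambda=\F[p]\oplus\epsilon\Lambda$. Define a linear map $\lambda:\Lambda\to\F$ by $\lambda(\F[p])=0$ and $\lambda(\epsilon f)=\mu(\bar f)$ for $f\in\Lambda$.

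\begin{definition}\label{def:D}\rm
The algebra $\mathcal D_\mu$ is generated by the letters of Section \ref{sec:pbw} and one more letter $\gamma$. Its relations are
\begin{align}
r(f)&=\vartheta(\bar f)+\lambda(f)\gamma&&(f\in\Lambda),\label{D1}\\
h\,b(f)&=b(\psi_af)\,h&&(f\in L),\label{D2}\\
[h_k,\Theta_j]&=h_0\,\mu(\bar P_{a,k}\,p^{j-1})\,\gamma,\qquad[g_k,g_j]=0&&(j,k\geq1),\label{D3}\\
\gamma v&=v\gamma=0&&(v\text{ any letter}).\label{D4}
\end{align}
Here $(h,a)$ runs over $(\Theta,q^{-2})$ and $(g,q)$.
\end{definition}

\noindent By Proposition \ref{prop:rels} there is a homomorphism $\mathcal D_\mu\to\cO_q$ that sends $\gamma\mapsto0$ and each other letter to the element of the same name. Call a word {\it odd} or {\it even} according to the number of its letters $b_n$. The relations \eqref{D1}--\eqref{D4} respect this parity, and $\gamma$ is even.

\begin{proposition}\label{prop:D}
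The ordered words together with $\gamma$ form a basis for $\mathcal D_\mu$. In particular $\gamma\neq0$, and the kernel of $\mathcal D_\mu\to\cO_q$ is $\F\gamma$.
\end{proposition}
\begin{proof}
To the right sides of (R1), (R3) add the multiples of $\gamma$ dictated by \eqref{D1}, \eqref{D3}. Keep (R2), and add the rules $\gamma v\to0$, $v\gamma\to0$. By Lemma \ref{lem:alt}, each relation in \eqref{D3} is trivial or is, up to sign, the relation of one of these rules. So the rules define $\mathcal D_\mu$. Regard $\gamma$ as the least letter, with pattern $1$. Then the rules are compatible with $\prec$, and the irreducible words are the ordered words and $\gamma$.

By the diamond lemma \cite[Theorem~1.2]{berg}, it suffices to show that every ambiguity is resolvable, or resolvable relative to $\prec$. The ambiguities are words $w$ of length three, and there are four cases.
\smallskip

\noindent{\it The word $w$ contains $\gamma$.} No rule produces the empty word, so both reductions of $w$ lead to $0$.
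\smallskip

\noindent{\it The word $w$ contains neither $\gamma$ nor any $b_n$.} Each $\gamma$ that arises is multiplied by a letter and reduces to $0$. Both reductions lead to the ordered rearrangement of $w$.
\smallskip

\noindent{\it The word $w$ is odd.} Continue each of the two reductions until it is irreducible. The results are odd, so they do not involve $\gamma$. They have the same image in $\cO_q$, so they are equal by Theorem \ref{thm:nat}.
\smallskip

\noindent{\it The word $w$ is $h_kb_ib_j$ with $i>j$.} Put $f=f_{ij}$. Let $w_1$ be the result of applying (R2) to $w$, and let $w_2$ be the result of applying the modified (R1) to $w$. Then
\[
q(w_1-w_2)=\bigl(q(w_1-w)+h_kr(f)\bigr)-h_k\bigl(\vartheta(\bar f)+\lambda(f)\gamma\bigr).
\]
Write $\sim$ for congruence modulo the span of all applications of rules to words $\prec w$. We must show that $w_1\sim w_2$. The first bracket above is $h_kr(f)$ with $w$ replaced by $w_1$, so all its words are $\prec w$. Move the coefficients of $h$ to the right by (R2), as in \eqref{conj}, and then use \eqref{D1}, \eqref{D4}. This gives
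\begin{align*}
q(w_1-w)+h_kr(f)&\sim r(f)h_k+\sum_{l=1}^kr(\epsilon P_{a,l}f)\,h_{k-l}\\
&\sim\vartheta(\bar f)h_k+\lambda(f)\gamma h_k+\sum_{l=1}^k\mu(\bar P_{a,l}\bar f)\,\gamma h_{k-l}\\
&\sim\vartheta(\bar f)h_k+h_0\,\mu(\bar P_{a,k}\bar f)\,\gamma.
\end{align*}
By \eqref{D3}, \eqref{D4}, applied to words of length two,
\[
h_k\bigl(\vartheta(\bar f)+\lambda(f)\gamma\bigr)\sim\vartheta(\bar f)h_k+h_0\,\mu(\bar P_{a,k}\bar f)\,\gamma.
\]
Therefore $w_1\sim w_2$.
\end{proof}

\begin{lemma}\label{lem:Drel}
In $\mathcal D_\mu$ put $\W_0=b_0$, $\W_1=b_{-1}$, and $\tG_k=\tG_0[2]_q^{-k}g_k$ for $k\geq1$. These elements satisfy {\rm(i)--(vii)} of Theorem \ref{thm:1}. The letters $b_n,\Theta_j$ agree with the elements that Definitions \ref{def:b}, \ref{def:r} attach to $\W_0,\W_1$. Moreover, for $j\in\Z$ and $n\geq2$,
\begin{gather}
[b_j,b_{j-1}]_q=\theta,\qquad[\Theta_{n-1},\Theta_1]=\kappa\,\mu(p^{n-1})\,\gamma,\label{E1}\\
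[g_{n-1},\theta]=\mu(\bar P_{q,n-1})\,\gamma.\label{E2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{D1} we have $r(p^{j-1})=\Theta_j$, and in particular $\theta=\Theta_1$. The coefficient of $u$ in \eqref{D2} for $h=\Theta$ is the recursion in Definition \ref{def:b}. This proves the assertion about the letters.

We have $\lambda(e^j)=j\mu(1)=0$, so $r(e^j)=\theta$. This is the first equation in \eqref{E1}, and it implies (i), (ii) by Lemma \ref{lem:basic}(iii). The second equation in \eqref{E1} follows from Lemma \ref{lem:basic}(i) and \eqref{D1}. Relation (vii) and \eqref{E2} are cases of \eqref{D3}. In each of (iii)--(vi), the difference of the two sides is odd and has image $0$ in $\cO_q$. It is therefore $0$ by Proposition \ref{prop:D}.
\end{proof}

\begin{lemma}\label{lem:choose}
Let $S=\{n\geq1:[n]_q=0\}$. For each $n\in S$ let $Q_n\in\F[p]$ have degree exactly $n-1$. Given $m\in S$, there is an admissible $\mu$ with $\mu(Q_m)=1$ and $\mu(Q_n)=0$ for all other $n\in S$.
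\end{lemma}
\begin{proof}
The $Q_n$ with $n\in S$, together with the $U_n$ with $n\geq1$ and $n\notin S$, form a basis for $\F[p]$.
\end{proof}

\section{Proofs of the main results}

\noindent{\it Proof of Theorem \ref{thm:1}.} The presentation is Theorem \ref{thm:nat} with $R=\F$. For each relation, we now exhibit elements of some algebra that violate it and satisfy all the others.
\smallskip

\noindent{\it Relations {\rm(i), (ii)}.} In $\cO_q$ consider $q\W_0$, $\W_1$, $\{q^k\tG_k\}_{k\geq1}$. Each of (ii)--(viii) is homogeneous for this rescaling, so it remains true. The two sides of (i) are multiplied by $q^3$ and $q$, respectively. They are nonzero, since
\[
[\W_0,\W_1]=q^{-1}\Theta_1+(q^{-2}-1)b_{-1}b_0\neq0
\]
by Theorem \ref{thm:nat}. So (i) fails. For (ii), rescale $\W_1$ instead of $\W_0$.
\smallskip

\noindent{\it Relations {\rm(iii)--(vii)}.} Each of these has on its left the commutator of two generators, and distinct relations give distinct pairs. Send the two generators to noncommuting elements of some algebra, and send all other generators to $0$. At least one of $\W_0,\W_1$ is sent to $0$. So (i), (ii), (viii) hold, and the right sides of (iii)--(vii) vanish. Exactly one left side is nonzero.
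\smallskip

\noindent{\it Relations {\rm(viii)}.} Let $S$ be as in Lemma \ref{lem:choose}, and let $m\in S$. For $n\in S$ we have $n\geq3$ and $[n-1]_q\neq0$. So $Q_n=\bar P_{q,n-1}$ has degree exactly $n-1$, by Lemma \ref{lem:P}. Choose $\mu$ as in Lemma \ref{lem:choose}. By Proposition \ref{prop:D} and Lemma \ref{lem:Drel}, all the relations hold in $\mathcal D_\mu$ except (viii) with $n=m$. \hfill$\Box$
\medskip

\noindent{\it Proof of Corollary \ref{cor:1}.} The algebra defined by (i)--(vii) maps onto $\cO_q$, and the kernel is generated by the commutators in (viii). If $q$ is not a root of unity then there are none. Otherwise there are infinitely many, and none of them lies in the ideal generated by the rest. So the kernel is not finitely generated. \hfill$\Box$
\medskip

\noindent Before proving Theorem \ref{thm:2}, we find the kernel of $\iota$. In the next result $b_j,\Theta_j,\theta$ denote the elements of $O_q$ attached to $x=W_0$, $y=W_1$.

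\begin{proposition}\label{prop:ker}
If $q^8\neq1$, then the kernel of $\iota$ is generated as an ideal by
\begin{equation}\label{K1}
[\Theta_{n-1},\Theta_1]\qquad(n\geq3,\ [n]_q=0).
\end{equation}
If $q^8=1$, then it is generated by \eqref{K1} together with
\begin{equation}\label{K2}
[b_j,b_{j-1}]_q-\theta\qquad(j\in\Z).
\end{equation}
In either case, no element of \eqref{K1} lies in the ideal generated by the other listed elements.
\end{proposition}
\begin{proof}
Let $I$ be the ideal generated by the listed elements, and let $\cA=O_q/I$. By Proposition \ref{prop:rels} we have $\iota(I)=0$.

We first show that $C_0$ holds in $\cA$. For $q^8=1$ this is imposed by \eqref{K2}. Assume that $q^8\neq1$, and put $a=q^{-2}$. For $f\in L[[u]]$ put $E(f)=\Theta\,b(f)-b(\psi_af)\,\Theta$. By Lemma \ref{lem:cubic}(i), $E(f)\equiv0$ modulo $u^2$ for every $f$. Hence, by Lemma \ref{lem:cubic}(iii),
\[
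E(f)\equiv E(D_af)\equiv0\pmod{u^3}\qquad(f=1,z^{-1}).
\]
Since $\theta=[b_0,b_{-1}]_q$, we get $\Theta\,\theta\equiv r(\Psi_a)\,\Theta$ modulo $u^3$. Compare the coefficients of $u^2$, using Lemma \ref{lem:P}(iii) and the fact that $J$ contains $\epsilon p$, $(\epsilon p)^2$, $e-e^{-1}$. This gives
\[
[\Theta_2,\Theta_1]=(q-q^{-1})(q^{-4}-q^4)\,r(\epsilon p^2).
\]
By Lemma \ref{lem:basic}(i) we also have $[\Theta_2,\Theta_1]=\kappa\,r(\epsilon p^2)$. It follows that $[3]_q\,r(\epsilon p^2)=0$. Therefore $[\Theta_2,\Theta_1]=0$, by this equation if $[3]_q\neq0$ and by \eqref{K1} if $[3]_q=0$. By Lemma \ref{lem:spread} with $\theta'=\theta$, the series $\Theta$ has type $a$ through order $2$. Since $a^2\neq a^{-2}$, Lemma \ref{lem:C0} gives $C_0$.

By induction on $k$, Proposition \ref{prop:d} and \eqref{K1} now give $C_k$ for every $k$. By Lemma \ref{lem:cubic} and \eqref{conj}, the rules (R1)--(R3) that involve only the $b_n,\Theta_j$ are valid in $\cA$. So the ordered words in these letters span $\cA$. Their images in $\cO_q$ are linearly independent by Corollary \ref{cor:fac}. Hence $I$ is the kernel of $\iota$.

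For the last assertion, apply Lemma \ref{lem:choose} with $Q_n=p^{n-1}$ and a given $m\in S$. By Lemma \ref{lem:Drel} there is a homomorphism $O_q\to\mathcal D_\mu$ with $W_0\mapsto b_0$, $W_1\mapsto b_{-1}$. By \eqref{E1} it sends $[\Theta_{m-1},\Theta_1]$ to $\kappa\gamma\neq0$, and every other listed element to $0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:2}.} Parts (ii)--(iv) are in Corollary \ref{cor:fac}. For (i) we use Proposition \ref{prop:ker}. If $q$ is not a root of unity, then $q^8\neq1$ and \eqref{K1} is empty, so $\iota$ is injective. If $q$ is a root of unity, then \eqref{K1} is infinite and none of its elements can be omitted. So no finite subset of the listed elements generates the kernel, and the kernel is not finitely generated. \hfill$\Box$

\section{Suggestions for future research}

\begin{problem}\rm
For $q^8=1$ and $q^4\neq1$, determine which of the elements \eqref{K2} are needed to generate the kernel of $\iota$.
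\end{problem}

\begin{problem}\rm
At a root of unity, find the centers of $\cO_q$ and $\langle\W_0,\W_1\rangle$. Find also a basis for the larger algebra defined by (i)--(vii) alone.
\end{problem}

\begin{problem}\rm
Obtain a version of Theorem \ref{thm:1} for the alternating central extension of the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$, whose compact presentation is given in \cite{compactU}.
\end{problem}

\end{document}
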